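\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{table}{section}

\newcommand{\bbF}{\mathbb{F}} \newcommand{\bbQ}{\mathbb{Q}} \newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}} \newcommand{\ord}{\mathrm{ord}} \newcommand{\St}{\mathrm{St}} \newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}} \newcommand{\PSp}{\mathrm{PSp}} \newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\SU}{\mathrm{SU}} \newcommand{\Sz}{\mathrm{Sz}} \newcommand{\G}{\mathrm{G}}
\newcommand{\D}{\mathrm{D}} \newcommand{\E}{\mathrm{E}} \newcommand{\F}{\mathrm{F}} \newcommand{\J}{\mathrm{J}} \newcommand{\M}{\mathrm{M}}
\newcommand{\Co}{\mathrm{Co}} \newcommand{\Fi}{\mathrm{Fi}} \newcommand{\McL}{\mathrm{McL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
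\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Uniform cyclic factorizations of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanai, Miyamoto, Nuida and Shinagawa asked whether every finite group is a product of cyclic subgroups in which all elements have the same number of expressions. We prove that this holds for every finite group whose composition factors avoid a list of $21$ simple groups.
\end{abstract}

\maketitle

\section{Introduction}

A product $G=H_1\cdots H_k$ of subgroups of a finite group $G$ is a \emph{uniform factorization} if the number of ways of writing $g=h_1\cdots h_k$ with $h_i\in H_i$ is the same for all $g\in G$. It is \emph{cyclic} if every $H_i$ is cyclic. Thus a uniform cyclic factorization produces an exactly uniform random element of $G$ as a product of independent random powers of fixed elements. We study the following problem of Kanai, Miyamoto, Nuida and Shinagawa~\cite[Question~1.1]{KMNS}.

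\begin{problem}\label{Prb}
Does every finite group have a uniform cyclic factorization?
\end{problem}

In~\cite{KMNS} the problem is reduced to simple groups, and is solved for solvable groups and for alternating groups. It is also observed there that a factorization with two factors is always uniform. However, by the work of Hering, Liebeck and Saxl~\cite{HLS} and of Liebeck, Praeger and Saxl~\cite{LPS}, most exceptional groups of Lie type, most unitary groups of odd dimension and the groups $\POm^-_{4k}(q)$ with $k\geqslant2$ are not products of two proper subgroups. Some longer factorizations come from products of Sylow subgroups~\cite{HR}, from minimal logarithmic signatures of linear groups~\cite{LvT}, and from Rahimipour's exact factorizations of certain sporadic groups (see~\cite[Section~1]{KMNS}). In general, the blocks of a logarithmic signature are not subgroups, and so do not help with Problem~\ref{Prb}.

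Our main theorem settles the problem for all but finitely many simple groups.

\begin{theorem}\label{Thm}
Let $G$ be a finite group with no composition factor in Table~$\ref{TabOpen}$. Then $G$ has a uniform cyclic factorization.
\end{theorem}

\begin{table}[htbp]
\caption{The simple groups not covered}\label{TabOpen}
\begin{tabular}{|l|l|}
\hline
Lie type & ${}^3\D_4(2)$, ${}^2\F_4(2)'$, $\F_4(2)$, $\E_6(2)$, ${}^2\E_6(2)$, $\E_7(2)$, $\E_8(2)$\\
\hline
Sporadic & $\J_1$, $\J_3$, $\J_4$, $\Co_2$, $\Fi_{22}$, $\Fi_{23}$, $\Fi_{24}'$, Ru, O'N, Ly, Th, HN, $\mathbb{B}$, $\mathbb{M}$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
\begin{enumerate}[{\rm(I)}]
\item We do not decide Problem~\ref{Prb} for the $21$ groups in Table~\ref{TabOpen}. By Theorem~\ref{Thm} and Lemma~\ref{LemExt}, the answer is positive for all finite groups if and only if it is positive for these.
\item The proof uses the classification of finite simple groups, but no computer calculation. We give no bound on the number of factors.
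\item An equality $G=HK$ means that averaging over $H$ kills every nontrivial constituent of the permutation module on $G/K$. We kill the constituents one at a time, by longer products of averaging operators. For classical groups a second moment argument finds such a product. For most exceptional groups we use averaging operators to do integer arithmetic on the eigenspaces of a unipotent radical, and then solve a linear equation.
\end{enumerate}
\end{remark}

\section{Preliminaries}

All groups are finite and act on the left. We call a group \emph{good} if it has a uniform cyclic factorization. For $H\leqslant G$ let $e_H=|H|^{-1}\sum_{h\in H}h\in\bbQ G$. Then $H_1\cdots H_k$ is a uniform factorization of $G$ if and only if $e_{H_1}\cdots e_{H_k}=e_G$.

Let $\calS$ be the multiplicative monoid generated by $G$ and the elements $e_C$ with $C\leqslant G$ cyclic. Since $ge_C=e_{gCg^{-1}}g$, the group $G$ is good if and only if $e_G\in\calS$. Moreover, $e_H\in\calS$ for each good subgroup $H$. The first lemma is from~\cite{KMNS}.

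\begin{lemma}\label{LemExt}
Let $G$ be a group. If $G=HK$ with $H$ and $K$ good, or if $G$ has a normal subgroup $N$ with $N$ and $G/N$ good, then $G$ is good.
\end{lemma}

\begin{proof}
In the first case $e_G=e_He_K$. In the second, lift the factors of $G/N$ to cyclic subgroups $C_1,\dots,C_k$ of $G$. Then $e_G=e_{C_1}\cdots e_{C_k}e_N$.
\end{proof}

For the rest of this section, let $P$ be a good subgroup of $G$, let $\Omega=G/P$, and suppose that $\bbQ\Omega$ is a sum of pairwise nonisomorphic absolutely irreducible modules. For a nontrivial constituent $V$ and $X\in\bbQ\Omega$, let $X_V$ be the projection of $X$ to $V$. For $z\in\Omega$ let $\delta_z$ be the corresponding basis vector, and let $v_z=(\delta_z)_V$. We say that $V$ is \emph{annihilated} if
\[
\langle v_z,sv_{z'}\rangle=0\quad\text{for some }s\in\calS\text{ and }z,z'\in\Omega.
\]
Amir, Blachar, Ghosh and Vishne~\cite{ABGV} use a similar passage to representations for the related problem of mixability.

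\begin{lemma}\label{LemKill}
If every nontrivial constituent of $\bbQ\Omega$ is annihilated, then $G$ is good.
\end{lemma}

\begin{proof}
For each nontrivial constituent $V$ we have $\dim V^P=1$, so there is $s_V\in\calS$ with $e_Ps_Ve_PV=0$. The product of the elements $e_Ps_Ve_P$ is zero on every nontrivial irreducible complex module and is the identity on the trivial one. Hence it equals $e_G$.
\end{proof}

\begin{lemma}\label{LemMoment}
Let $V$ be a nontrivial constituent of $\bbQ\Omega$ with character $\chi$, let $O$ and $\Pi$ be orbits of good subgroups, and let $C_1,\dots,C_k$ be good subgroups. Suppose that
\begin{enumerate}[{\rm(a)}]
\item $1_\Pi\in\bbQ1_\Omega\oplus V$, and $|O\cap g\Pi|\leqslant1$ for all $g\in G$;
\item $\chi(c)\leqslant0$ for every nonidentity element $c$ of each $C_i$;
\item $|O||C_1|\cdots|C_k|=|\Omega|/|\Pi|$.
\end{enumerate}
Then $V$ is annihilated.
\end{lemma}

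\begin{proof}
For $X\in\bbZ\Omega$ consider the integer-valued random variable $\langle X,1_{g\Pi}\rangle$, where $g\in G$ is uniform. By~(a) and Schur orthogonality, its mean and variance are
\[
\mu(X)=\frac{|\Pi|}{|\Omega|}\sum_zX(z),\qquad\mathrm{Var}(X)=\frac{\|X_V\|^2\|(1_\Pi)_V\|^2}{\dim V}.
\]
For $X=1_O$ the variable takes values in $\{0,1\}$, so $\mathrm{Var}(X)<\mu(X)$.

Let $X'=|C_i|e_{C_i}hX$ with $h\in G$. Then $\mu(X')=|C_i|\mu(X)$. The average of $\|X'_V\|^2$ over $h$ is $|C_i|^2\|X_V\|^2\dim V^{C_i}/\dim V$, which is at most $|C_i|\|X_V\|^2$ by~(b). So some $h$ preserves the inequality $\mathrm{Var}<\mu$. Doing this for $i=1,\dots,k$ gives $X\in\bbZ\Omega$ with $\mu(X)=1$ and $\mathrm{Var}(X)<1$. The variable is an integer, so it equals its mean for some $g$. Thus $\langle X_V,g(1_\Pi)_V\rangle=0$. Now $X$ is a positive multiple of some $s\delta_{z'}$ with $s\in\calS$, and $1_\Pi$ is a positive multiple of some $e_K\delta_z$ with $K$ good. Hence $\langle v_z,e_Kg^{-1}sv_{z'}\rangle=0$.
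\end{proof}

\section{Notation}\label{SecNot}

Let $q$ be a power of a prime $p$. In Sections~\ref{SecNot}--\ref{SecSpor}, let $G$ be a nonabelian simple group, and assume that
\begin{equation}\label{EqInd}
\text{every simple group of order less than $|G|$ outside Table~\ref{TabOpen} is good.}
\end{equation}
The subgroups whose averaging operators we use as elements of $\calS$ are proper and have no composition factor in Table~\ref{TabOpen}. They are therefore good by Lemma~\ref{LemExt}, and we use this without comment.

The remaining notation is needed only in Section~\ref{SecExc}. Let $G$ be a group in Table~\ref{TabExc} with $q\geqslant3$. We refer to~\cite{Carter,GLS} for its standard structure. Let $B=U{:}H$ be a Borel subgroup, let $\alpha_1,\alpha_2,\dots$ be the simple roots of the (twisted) root system, let $U_\alpha$ be the root subgroups, and let $P_i$ be the minimal parabolic subgroups. Here $\alpha_1$ is an end node adjacent to $\alpha_2$, and it is long unless $G={}^2\F_4(q)$. Deleting $\alpha_1$ gives a maximal parabolic subgroup $P=R{:}L$, where the Levi subgroup $L$ has the simple factor shown in the table. The primes dividing $|P|$ are those dividing the order of this factor. The last column, read off from the order formulas, gives the possible orders $d$ of $q$ modulo a prime that divides $|G|$ but not $|P|$.

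\begin{table}[htbp]
\caption{The parabolic subgroup $P$}\label{TabExc}
\begin{tabular}{|l|l|l|}
\hline
$G$ & Simple factor of $L$ & $d$\\
\hline
${}^3\D_4(q)$ & $\PSL_2(q^3)$ & $12$\\
${}^2\F_4(q)$ & $\Sz(q)$ & $2,6,12$\\
$\F_4(q)$ & $\PSp_6(q)$ & $8,12$\\
$\E_6(q)$ & $\PSL_6(q)$ & $8,9,12$\\
${}^2\E_6(q)$ & $\PSU_6(q)$ & $8,12,18$\\
$\E_7(q)$ & $\POm_{12}^+(q)$ & $7,9,12,14,18$\\
$\E_8(q)$ & $\E_7(q)$ & $15,20,24,30$\\
\hline
\end{tabular}
\end{table}

Let $\Omega=G/P$, let $x\in\Omega$ be the point fixed by $P$, and let $m=P_1x$. The images of $m$ under $G$ are called \emph{lines}. They have $q+1\geqslant4$ points, and the collinearity graph is connected. We use the following facts.

\begin{enumerate}[{\rm(F1)}]
\item The group $L$ is transitive on the lines through $x$. The group $R$ fixes each such line $m'$ and induces a regular abelian group on $m'\setminus\{x\}$. We denote the kernel by $R_{m'}$. In particular, $R_m$ is the product of the root subgroups of $R$ other than $U_{\alpha_1}$.
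\item If $m'\neq m''$ are lines through $x$, then $R_{m'}$ is transitive on $m''\setminus\{x\}$. Indeed, by the Bruhat decomposition of $L$ we may take $m'=m$ and $m''=wm$ with $w$ in the Weyl group of $L$, and then $U_{w\alpha_1}\leqslant R_m$.
\item The stabilizer $L_m$ contains $U\cap L$ and $H$, and induces the same group on $m$ as $H$. It fixes a second point $a\in m$ and is transitive on $m\setminus\{x,a\}$. For even $q$ this is seen in $\SL_2(q)$. For odd $q$, the element $h_{\alpha_2}(\lambda)$ multiplies $U_{\alpha_1}$ by $\lambda^{-1}$ or by its norm.
\item The module $\bbQ\Omega$ is a sum of nonisomorphic absolutely irreducible modules. It is multiplicity-free by~\cite[Section~10.4]{BCN}. In rank two the constituents are rational because the eigenvalues of the collinearity graph~\cite[Section~6.5]{BCN} are integers. In higher rank, irrational constituents of $1_B^G$ correspond to Weyl group characters of degree $512$ or $4096$~\cite{BC}, whereas the Weyl group of $L$ has index at most $240$.
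\end{enumerate}

Let $A=\bbZ[1/|P|]$, and let $\kappa=q/((q-1)|L:L_m|)$, a unit of $A$. Let $\St$ be the absolutely irreducible $P_1$-module of functions $m\to\bbQ$ with sum zero, and let
\[
y_0=\delta_a-q^{-1}1_{m\setminus\{x\}}\in\St.
\]
We write $\ord_\ell$ for the $\ell$-adic valuation.

\section{Infinite families: classical groups, rank one and $\G_2(q)$}\label{SecCla}

We start with the classical groups for which two factors suffice.

\begin{lemma}\label{LemTwo}
Let $G$ be $\PSp_{2n}(q)$ or $\PSU_{2n}(q)$ with $n\geqslant2$, $\Omega_{2n+1}(q)$ with $n\geqslant3$ and $q$ odd, $\POm^+_{2n}(q)$ with $n\geqslant4$, or $\POm^-_{2n}(q)$ with odd $n\geqslant5$. Then $G$ is good.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{LemExt} to factorizations from~\cite[Table~1]{LPS}. In $\PSp_{2n}(q)$ and $\POm^-_{2n}(q)$, the images of $\SL_2(q^n)$ and $\SU_n(q)$, respectively, are transitive on singular points. In the other cases, the stabilizer of a totally singular $n$-space is transitive on a $G$-orbit of nonsingular points. For the unitary group see also~\cite[Lemma~4.2]{LWX}.
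\end{proof}

\begin{lemma}\label{LemRankOne}
Let $G$ be $\PSL_n(q)$, $\PSU_3(q)$, $\Sz(q)$ or ${}^2\G_2(q)$. Then $G$ is good.
\end{lemma}

\begin{proof}
Use the natural $2$-transitive action, and take $\Pi$ to be a point. By Lemmas~\ref{LemKill} and~\ref{LemMoment}, it suffices to find an orbit $O$ and semiregular subgroups $C_i$ with $|O|\prod|C_i|=|\Omega|$.

For $\PSL_n(q)$, let $d=(n,q-1)$. Take $d$ coordinate points permuted cyclically by a monomial matrix, and a Singer subgroup of order $|\Omega|/d$.

For $\PSU_3(q)$, let $d=(3,q+1)$ and take a Singer subgroup of order $(q^2-q+1)/d$. Let $O$ consist of the isotropic points on $d$ sides of an orthonormal triangle. This is an orbit of a monomial subgroup, of size $d(q+1)$.

For $\Sz(q)$, take a point and the tori of orders $q\pm\sqrt{2q}+1$. For ${}^2\G_2(q)$, take the tori of orders $q\pm\sqrt{3q}+1$ and the $q+1$ fixed points of an involution, which form an orbit of its centralizer.
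\end{proof}

\begin{lemma}\label{LemPolar}
Let $G=\PSU_n(q)$ with odd $n\geqslant5$, or let $G=\POm^-_{2n}(q)$ with even $n\geqslant4$. Then $G$ is good.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of singular points, and let $\Pi$ be a generator, that is, a maximal totally singular subspace. Then $|\Omega|/|\Pi|=q^n+1$. The action has rank three and $G_\Pi$ has two orbits. So one nontrivial constituent is annihilated by $e_{G_\Pi}$, and the other, $V$ say, satisfies $1_\Pi\in\bbQ1_\Omega\oplus V$. Let $\chi$ be its character.

Let $k$ be the number of singular points orthogonal to a given one, including itself, and let $b$ be the number of generators on a totally singular line. By Schur's lemma, the sum $\sum_{\Pi'}|\Pi'\cap g\Pi'|$ over all generators equals $c_0+c_1\chi(g)$ with $c_1>0$. Averaging over $g$ gives $c_0\geqslant kb$. If $g$ has no fixed point, then the sum equals $k_gb$, where $k_g=|\{z\in\Omega:z\perp gz\}|$. For such $g$, therefore, $k_g\leqslant k$ implies $\chi(g)\leqslant0$.

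Identify the natural module with $\bbF_{q^{2n}}$, carrying the Hermitian form $\Tr_{q^{2n}/q^2}(uw^{q^n})$ or the quadratic form $\Tr(u^{q^n+1})$, where $\Tr=\Tr_{q^n/q}$. Let $C$ consist of the elements of $G$ induced by multiplications by $\lambda$ with $\lambda^{q^n+1}=1$. It is semiregular. Let $1\neq g\in C$ be induced by $\lambda$, and write $\nu=u^{q^n+1}$.

In the unitary case, write $\lambda=\lambda_1+\omega\lambda_2$ with $\lambda_i\in\bbF_{q^n}$ and $\omega\in\bbF_{q^2}\setminus\bbF_q$. The points $\langle u\rangle$ counted by $k_g$ are those with $\Tr(\nu)=\Tr(\lambda_1\nu)=\Tr(\lambda_2\nu)=0$. A dependence between these equations would make $1,\lambda,\lambda^{-1}$ dependent over $\bbF_{q^2}$. As $n$ is odd, this would give $\lambda\in\bbF_{q^2}$ and $g=1$. Hence
\[
k_g=\frac{(q^n+1)(q^{n-3}-1)}{q^2-1}\leqslant1+\frac{(q^n+q^2)(q^{n-3}-1)}{q^2-1}=k.
\]
In the orthogonal case the equations are $\Tr(\nu)=\Tr((\lambda+\lambda^{-1})\nu)=0$. A dependence would give $\lambda\in\bbF_{q^2}\subseteq\bbF_{q^n}$, and so $\lambda=\pm1$. Hence
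\[
k_g=\frac{(q^n+1)(q^{n-2}-1)}{q-1}\leqslant1+\frac{(q^n+q)(q^{n-2}-1)}{q-1}=k.
\]

By Lemmas~\ref{LemKill} and~\ref{LemMoment}, it remains to find an orbit $O$ of $(q^n+1)/|C|$ pairwise nonorthogonal points. In the orthogonal case this number is $(2,q-1)$, and we take a point, or a hyperbolic pair of points swapped by an element of $G$. In the unitary case it is $d(q+1)$, where $d=(n,q+1)$. If $d=1$, take the isotropic points of a nondegenerate $2$-space. If $d>1$ and $q=2$, take the nine isotropic points of a nondegenerate $3$-space. Otherwise, take an isotropic point whose support in an orthonormal basis is $\{1,2,3\}$, and let $O$ be its orbit under
\[
\{\mathrm{diag}(1,\zeta,\eta,(\zeta\eta)^{-1},1,\dots,1):\zeta^{q+1}=\eta^d=1\}.
\]
This orbit lies in a nondegenerate $3$-space, so its points are pairwise nonorthogonal.
\end{proof}

\begin{lemma}\label{LemG2}
Let $G=\G_2(q)$ with $q\geqslant3$. Then $G$ is good.
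\end{lemma}

\begin{proof}
The group $G$ is transitive, with parabolic stabilizer, on the $(q^3+1)(q^2+q+1)$ singular points of a $7$-dimensional quadratic space. A subgroup $K_1=\SU_3(q)$ has two orbits: the $(q^3+1)(q+1)$ points in a hyperplane of minus type, and the others. A subgroup $K_2=\SL_3(q)$ has a totally singular plane as an orbit (see~\cite[Section~4.3]{Wilson}). This plane meets the hyperplane in $q+1$ points, so it meets the two $K_1$-orbits in proportion to their sizes. Thus $e_{K_1}e_{K_2}\delta_z$ is constant for $z$ in the plane, and $e_{K_1}e_{K_2}e_{G_z}=e_G$.
\end{proof}

\section{Infinite families: the groups in Table~\ref{TabExc}}\label{SecExc}

Let $G$ be as in Table~\ref{TabExc} with $q\geqslant3$. We need one more geometric fact.

\begin{lemma}\label{LemThree}
There are a power $t>1$ of $p$ and a set $\Delta$ of $t+1$ lines through $x$, including $m$, such that:
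\begin{enumerate}[{\rm(a)}]
\item for each $m'\in\Delta$, some subgroup of $L_{m'}$ is regular on $\Delta\setminus\{m'\}$;
\item for distinct $m_1,m_2,m_3\in\Delta$, the group $R_{m_1}\cap R_{m_2}$ is transitive on $m_3\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $G$ has rank at least four. Then $\alpha_1$ is the first node of a subdiagram of type $\mathrm{B}_3$ or $\D_k$. In the usual coordinates, $\alpha_1=\varepsilon_1-\varepsilon_2$. Let $\beta=\varepsilon_2-\varepsilon_3$ and $\beta'=\varepsilon_2+\varepsilon_3$. Let $\Delta$ be the orbit of $m$ under the diagonal $\SL_2(q)$ in $\langle U_{\pm\beta}\rangle\langle U_{\pm\beta'}\rangle$. Then~(a) holds with $t=q$. By $2$-transitivity we may take $m_1=m$, $m_2=s_\beta s_{\beta'}m$ and $m_3=um$, where $u=x_{-\beta}(\lambda)x_{-\beta'}(\lambda)$ with $\lambda\neq0$. Now $U_{\alpha_1+\beta}\leqslant R_{m_1}\cap R_{m_2}$, and
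\[
u^{-1}x_{\alpha_1+\beta}(\mu)u\equiv x_{\alpha_1}(\pm\lambda\mu)\pmod{R_m}.
\]
This gives~(b).

In rank two, let $\Delta$ consist of all lines through $x$, so that~(a) holds. For ${}^3\D_4(q)$ the same argument applies to $U_{\alpha_1+\alpha_2}$ and $u=x_{-\alpha_2}(\lambda)$, with $\Tr_{q^3/q}(\lambda\mu)$ in place of $\lambda\mu$.

Finally, let $G={}^2\F_4(q)$, so that $L=\Sz(q)\times\mathrm{C}_{q-1}$. An element of the cyclic factor that centralizes $U_{\alpha_1}$ centralizes $\langle U_{\pm\alpha_1},L\rangle=G$. So this factor acts on each $R/R_{m'}\cong\bbF_q$ as $\bbF_q^\times$. Hence $R_{m_1}\cap R_{m_2}$ is transitive or trivial on $m_3\setminus\{x\}$. Suppose that it is trivial for some triple. The sets $\{m':R_{m'}\geqslant R_{m_1}\cap R_{m_2}\}$ are then the blocks of an $L$-invariant linear space on $\Delta$, with block size at least three. The members of a block give subgroups of order $q$, meeting pairwise trivially, in a group of order $q^2$. So the block size is at most $q+1$. A two-point stabilizer in $\Sz(q)$ has order $q-1$ and is semiregular on the other points, so the block size is $q+1$. But then the number of blocks is $q(q^2+1)/(q+1)$, which is not an integer.
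\end{proof}

From now until the end of Lemma~\ref{LemFinal}, \emph{suppose that $V$ is a nontrivial constituent of $\bbQ\Omega$ that is not annihilated}. Let $v=v_x$, and rescale the inner product on $V$ so that $\langle v,v\rangle=1$. Let $\varphi=\langle v,v_a\rangle$, which is the inner product for any two collinear points. Then $\varphi\neq1$ by connectivity. Also $\varphi\in A$, since $q|L:L_m|\varphi$ is a rational eigenvalue of the collinearity graph.

Call $X\in V$ \emph{reachable} if $cX\in\calS v$ for some nonzero $c\in\bbQ$. The reachable vectors are closed under $\calS$, and by assumption none of them is orthogonal to any $v_z$.

For a line $m'$ through $x$, let $V_{m'}=(e_{R_{m'}}-e_R)V$. If $Q\leqslant R$ is transitive on $m'\setminus\{x\}$, then $e_QV_{m'}=0$. Let $M$ be the space of $L_m$-fixed vectors in $V_m$. For $\xi\in M$ and $g\in L$ write $\xi_{gm}=g\xi\in V_{gm}$. Let
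\[
\xi_0=\sum_{b\in m}y_0(b)v_b=(e_{R_m}-e_R)v_a\in M,\qquad\Lambda=e_{R_m}e_Le_{R_m}\in\calS.
\]

\begin{lemma}\label{LemRead}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item For $\xi\in M$ there are a $P_1$-homomorphism $\iota_\xi\colon\St\to V$ with $\iota_\xi(y_0)=\xi$, and $\tau(\xi)\in\bbQ$ such that $\langle v_b,\iota_\xi(y)\rangle=\tau(\xi)y(b)$ for $b\in m$ and $y\in\St$. Moreover, $\iota_{\xi_0}(y)=\sum_by(b)v_b$.
\item For $X\in V$ we have $\Lambda X=\langle v,X\rangle v+\xi(X)$, where $\xi(X)\in M$ and $\tau(\xi(X))=\kappa\langle\xi_0,X\rangle$.
\item If $X=\iota_\eta(y)$ with $\eta\in M$, then $\xi(X)=\kappa\langle y_0,y\rangle\eta$. If $X=\sum_{b\in m}f(b)v_b$, then $\xi(X)=\kappa\langle y_0,f\rangle\xi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V^B\neq0$, Harish-Chandra theory~\cite[Chapter~9]{Carter} shows that the fixed space of $O_p(P_1)=R_m(U\cap L)$ on $V$ is a sum of trivial modules and copies of $\St$. The element $\pi=e_H(e_{R_m}-e_R)$ is zero on trivial modules. By~(F3), it acts on $\St$ as the orthogonal projection onto $\bbQ y_0$. Each $\xi\in M$ is fixed by $O_p(P_1)$ and by $\pi$, so $\iota_\xi$ exists. Schur's lemma gives $\tau(\xi)$, proving~(a).

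We have $e_Le_RX=e_PX=\langle v,X\rangle v$. By~(F2), $e_{R_m}$ kills $V_{m'}$ for $m'\neq m$. Hence the formula for $\Lambda X$ holds with
\[
\xi(X)=|L:L_m|^{-1}e_{L_m}\pi X.
\]
Taking the inner product with $v_a$ and using $y_0(a)=(q-1)/q$, we obtain~(b). Part~(c) follows from the description of $\pi$, as $\langle y_0,y_0\rangle=(q-1)/q$.
\end{proof}

The next lemma shows that averaging operators can form integer linear combinations, at the cost of a power of $p$.

\begin{lemma}\label{LemWrite}
Let $\xi\in M$ be such that $v+\xi$ is reachable, and let $y\in\St$ have values in $A$ with $y(x)=0$. Then $v+p^{-N}\iota_\xi(y)$ is reachable for all sufficiently large $N$.
\end{lemma}

\begin{proof}
For each prime $r$ dividing $|P|$, some cyclic subgroup $C$ of $L$ has an orbit of length $r$ on the lines through $x$, and we may assume that this orbit contains $m$. Then $e_{R_m}e_C(v+\xi)=v+\xi/r$. So we may divide $\xi$ by any product of such primes, and in particular by $p$ and by $p-1$. It therefore suffices to reach $v+p^{-N}(p-1)\iota_\xi(y)$ for integer-valued $y$ and a single $N$.

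Take $m'\in\Delta\setminus\{m\}$, and let $Q=R_m\cap R_{m'}$. Let $K\leqslant L_m$ and $K'\leqslant L_{m'}$ be as in Lemma~\ref{LemThree}(a). Choose $K_1,K_2\leqslant K$ of orders $p$ and $t/p$, and put
\[
\theta=e_Qe_{K_2}e_Qe_{K'}e_{K_1}.
\]
We claim that, for $c\in\bbQ$ and $\eta$ in the span of $R\xi$,
\begin{equation}\label{EqAdd}
\theta(v+c\xi_{m'}+\eta)=v+t^{-1}\big(c\xi_{m'}+\eta+c(1-p^{-1})\xi\big).
\end{equation}
All the factors fix $v$. By~(F3), the $p$-group $K$ fixes $m$ pointwise. So $[K,R]\leqslant R_m$, and $K$ fixes $\eta$. Now $e_{K_1}$ spreads $c\xi_{m'}$ equally over $m'$ and $p-1$ other lines of $\Delta\setminus\{m\}$. Next, $e_{K'}$ fixes the component $cp^{-1}\xi_{m'}$ and spreads every other component over $\Delta\setminus\{m'\}$. The component in $V_m$ becomes $t^{-1}(\eta+c(1-p^{-1})\xi)$. By Lemma~\ref{LemThree}(b), $e_Q$ deletes the components outside $V_m$ and $V_{m'}$. Finally, $e_Qe_{K_2}$ multiplies the component in $V_{m'}$ by $p/t$. This proves~\eqref{EqAdd}.

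For $g\in R_{m'}$, the operator $g\theta g^{-1}$ satisfies~\eqref{EqAdd} with the last $\xi$ replaced by $g\xi$. Apply $k$ such operators to the reachable vector $v+\xi_{m'}$, and then apply $e_{R_m}$. The result is
\[
v+t^{-k}(1-p^{-1})\iota_\xi(g_1y_0+\dots+g_ky_0),\qquad g_1,\dots,g_k\in R_{m'}.
\]
By~(F2), the vectors $gy_0$ are the $\delta_b-q^{-1}1_{m\setminus\{x\}}$ with $b\in m\setminus\{x\}$. Our $y$ is an integer combination of them. Their sum is zero, so the coefficients can be made positive.
\end{proof}

Let $\Sigma$ be a finite set of primes not dividing $|P|$. We call $\Sigma$ \emph{admissible} if, for every positive integer $D$ with all prime divisors in $\Sigma$, the vector $\sigma v+\xi_0$ is reachable for some $\sigma\in DA$. Such a $\sigma$ is nonzero, because $\langle v,\xi_0\rangle=0$.

\begin{lemma}\label{LemClean}
Let $X$ be a reachable vector such that $\langle\xi_0,X\rangle\neq0$ and $\langle v,X\rangle/\langle\xi_0,X\rangle$ is $r$-integral for all $r\in\Sigma$. Then $\Sigma$ is admissible.
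\end{lemma}

\begin{proof}
By Lemma~\ref{LemRead}(b), there is a reachable vector $v+\xi$ with $\xi\in M$ and $q\tau(\xi)=i/j$, where $i$ and $j$ are nonzero integers and no prime in $\Sigma$ divides $i$. Choose distinct $b,b'\in m\setminus\{x,a\}$, and let
\[
y=q\delta_x-\delta_a-(q-1)\delta_{b'}\in\St.
\]
Then $y(b)=0$ and $\langle y_0,y\rangle=0$. Take $g\in P_1$ with $gx=b$, and let $c\in\bbZ$. Applying Lemma~\ref{LemWrite} to $cjg^{-1}y$ and then applying $g$, we reach $v_b+cjp^{-N}\iota_\xi(y)$ for all large $N$. By Lemma~\ref{LemRead}, its image under $\Lambda$ is
\[
(\varphi+cip^{-N})v-\kappa q^{-1}\xi_0.
\]
Choose $c$ with $\varphi+ci\in DA$, and then $N$ with $p^N\equiv1\pmod D$. Since $\kappa q^{-1}$ is a unit of $A$, the lemma follows.
\end{proof}

Any nonzero rational matrix has a scalar multiple that is $\ell$-integral and nonzero modulo the prime $\ell$. We call the rank of this reduction the \emph{$\ell$-rank} of the matrix.

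\begin{lemma}\label{LemRank}
Let $\ell$ be a prime not dividing $(q+1)|P|$. Then the matrix $(\langle v_z,sv_{z'}\rangle)_{z,z'\in\Omega}$ has $\ell$-rank at least two for some $s\in\calS$.
\end{lemma}

\begin{proof}
Let $E_V$ and $E_1$ be the projections of $\bbQ\Omega$ onto $V$ and onto the constants. For $s=1$ the matrix is a multiple of $E_V$. Suppose that it has $\ell$-rank one. The image of its reduction is then a trivial $G$-module, and is a quotient of a lattice in $V$. By Brauer reciprocity, the character $\chi$ of $V$ occurs in the projective cover $\mathcal P$ of the trivial module over $\bbZ_\ell$. In particular, $\ell$ divides $|G|$.

The order $d$ of $q$ modulo $\ell$ is listed in Table~\ref{TabExc}, and $d\neq2$. The cyclotomic polynomial $\Phi_d$ occurs just once in the order formula of $G$. So a Sylow $\ell$-subgroup $S$ is cyclic, of order dividing $\Phi_d(q)$~\cite[Section~4.10]{GLS}. By the theory of cyclic blocks~\cite[Chapter~VII]{Feit}, the character of $\mathcal P$ is $1+\psi$, where $\psi$ is either irreducible or a sum of several exceptional characters, which are not all rational. As $\ell\nmid|P|$, the module $\bbZ_\ell\Omega$ is projective and has $\mathcal P$ as a summand. Thus~(F4) gives $\psi=\chi$, and shows that $E_1+E_V$ preserves $\bbZ_\ell\Omega$.

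The group $S$ is semiregular on $\Omega$, and $|\Omega|/|S|$ is prime to $\ell$. So $E_1$ preserves $(\bbZ_\ell\Omega)^S$, and hence so does $E_V$. On the basis of orbit sums, $E_V$ is therefore an $\ell$-integral idempotent matrix, and its entries are proportional to the $\langle v_z,e_Sv_{z'}\rangle$. The rank of its reduction is
\[
\dim V^S=(1+\dim V)/|S|-1.
\]
The Landazuri--Seitz bounds~\cite[Table~5.3.A]{KL} give $\dim V\geqslant q^3(q^2-1)$ in rank two, and $\dim V\geqslant q^e(q^2-1)$ with $e=6,9,9,15,27$ for the other rows of Table~\ref{TabExc}. In every case $\dim V\geqslant2\Phi_d(q)\geqslant2|S|$. Hence $\dim V^S\geqslant2$, and we take $s=e_S$.
\end{proof}

\begin{lemma}\label{LemAdm}
Every finite set of primes not dividing $|P|$ is admissible.
\end{lemma}

\begin{proof}
The empty set is admissible by Lemma~\ref{LemClean} with $X=v_a$. Let $\Sigma$ be admissible, let $\ell\notin\Sigma$ be a prime not dividing $|P|$, and let $\Sigma'=\Sigma\cup\{\ell\}$.

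\emph{Case~1: $\ell\nmid q+1$.} Take $s$ from Lemma~\ref{LemRank}. Identify each $X\in V$ with the function $z\mapsto\langle v_z,X\rangle$, and let $Z_b=sv_b$ for $b\in\Omega$. Each $Z_b$ is nonzero, so after scaling it defines a point $[b]$ of the projective space of $\bbF_\ell^\Omega$. These points are not all equal. By connectivity, they are not all equal on some line $m'$.

Multiply the $Z_b$ with $b\in m'$ by a common scalar so that all are $\ell$-integral and some $Z_{b_1}$ is nonzero modulo $\ell$. Choose $b_2\in m'$ with $[b_2]\neq[b_1]$, and two further points $b_3,b_4\in m'$. The function $Z_{b_1}-Z_{b_2}$ takes an $\ell$-adic unit value at some point $z_0$. So we can add an $\ell$-integral multiple of it to each of
\[
Z_{b_3},\qquad Z_{b_4},\qquad Z_{b_3}+Z_{b_1}-Z_{b_4}
\]
to make the value at $z_0$ zero. The three results are not all zero, as otherwise $Z_{b_1}$ and $Z_{b_2}$ would be proportional. Thus there is a vector
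\[
Z=s\Big(v_b+\sum_{b'\in m'}y(b')v_{b'}\Big)\neq0\quad\text{with}\quad\langle v_{z_0},Z\rangle=0,
\]
where $b\in m'$, and $y$ is an $\ell$-integral rational function on $m'$ with sum zero and $y(b)=0$.

On some line, $Z$ has a zero $z_1$ but does not vanish identically. Multiplying $s$ on the left by an element of $G$, we may assume that this line is $m$. If $Z$ is not constant on $m\setminus\{z_1\}$, arrange that $z_1=x$ and that $Z(a)$ differs from the mean of $Z$ on $m\setminus\{x\}$. Otherwise arrange that $z_1=a$. Then $\langle\xi_0,Z\rangle\neq0$, and $\langle v,Z\rangle/\langle\xi_0,Z\rangle$ equals $0$ or $-q/(q-1)$, respectively. So this ratio is $r$-integral for all $r\in\Sigma'$.

As $\Sigma$ is admissible, there is $\sigma\in A$ such that $v+\sigma^{-1}\xi_0$ is reachable and $\sigma y$ is $r$-integral for all $r\in\Sigma'$. Approximate $\sigma y$ at the primes in $\Sigma'$ by an integer-valued $y'$ with sum zero and $y'(b)=0$. By Lemma~\ref{LemWrite} and flag-transitivity,
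\[
X=s\Big(v_b+\sigma^{-1}p^{-N}\sum_{b'\in m'}y'(b')v_{b'}\Big)
\]
is reachable for all large $N$. We can choose $y'$ and then $N$ so that $X$ is arbitrarily close to $Z$ at all primes in $\Sigma'$. Lemma~\ref{LemClean} now shows that $\Sigma'$ is admissible.

\emph{Case~2: $\ell\mid q+1$.} Here $G={}^2\F_4(q)$, and $q+1\geqslant9$ is an odd multiple of $3$. Since $\langle\xi_0,\xi_0\rangle=(1-\varphi)(q-1)/q$, it suffices by Lemma~\ref{LemClean} to reach $v+\rho\xi_0$ with $\ord_r(\rho(1-\varphi))\leqslant0$ for all $r\in\Sigma'$. By admissibility, we can reach $v+\rho\xi_0$ with $\ord_\ell(\rho)\leqslant0$ and with $\ord_r(\rho)$ as negative as we wish for $r\in\Sigma$. So we may assume that $j=\ord_\ell(1-\varphi)$ is positive.

A subgroup $C\leqslant P_1$ of order $\ell$ is semiregular on $m$, with at least three orbits. Choose $C$ and $b\in m$ so that $x$, $a$ and $b$ lie in different orbits. By Lemma~\ref{LemRead},
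\[
\Lambda e_C\big(v+c(v_a-v_b)\big)=c_0v+\kappa(c_1+c/\ell)\xi_0,
\]
where $c_0=\langle v,e_Cv\rangle=\varphi+(1-\varphi)/\ell$ is nonzero and $\ell$-integral, and $c_1$ does not depend on $c$. Lemma~\ref{LemWrite} allows $c=\pm p^{-N}\rho$. So we may replace $\rho$ by $\kappa(c_1\pm p^{-N}\rho/\ell)/c_0$. As $\ell$ is odd, one of the two signs lowers $\ord_\ell(\rho)$. For $r\in\Sigma$, the valuation $\ord_r(\rho)$ changes by the constant $-\ord_r(c_0)$, provided that it is sufficiently negative. Repeating this step $j$ times gives the required vector.
\end{proof}

The factor $p^{-N}$ in Lemma~\ref{LemWrite} is harmless for congruences, but it has to be removed in order to solve an equation. We do this in the Hecke algebra.

\begin{lemma}\label{LemFinal}
Some reachable vector is orthogonal to some $v_z$.
\end{lemma}

\begin{proof}
For $w$ in the Weyl group let $T_w=e_B\dot we_B\in\calS$, and let $T_i=T_{s_i}$. These elements multiply along reduced words, and $(T_i-1)(T_i+q_i^{-1})=0$ on $V^B$, where $q_i=|P_i:B|-1$. If $w_0$ is the longest element, then $T_{w_0}^2$ is central and invertible in the Hecke algebra~\cite[Section~9.2]{GP}. So it acts as a nonzero scalar on $V^B$. Since $T_{w_0}^2=T_iT_{s_iw_0}T_{w_0}$, the operator $T_i^{-1}$ preserves the set of reachable vectors in $V^B$.

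The images of $x$ and $m$ under $\langle P_1,P_2\rangle$ form a generalized $n$-gon $\Gamma$ with $n\in\{3,6,8\}$. Distances will be taken in its incidence graph. Let $K=U_{-\alpha_2}\leqslant L$, so that the $um$ with $u\in K$ are distinct lines of $\Gamma$ through $x$. Let $o$ be a vertex at distance $n$ from $x$. Define $f\colon K\to m\setminus\{x\}$ by letting $uf(u)$ be the point of $um$ nearest to $o$. By~(F2), after replacing $o$ by an image under $R_m$ if necessary, we may assume that $f$ is not constant.

There is an integer-valued $y\in\St$ with
\[
y(x)=0,\qquad\sum_{u\in K}y(f(u))=0,\qquad y(f(u_0))\neq0\ \text{ for some }u_0\in K.
\]
If $f$ is surjective, take a nonzero solution of these two equations in $q\geqslant3$ unknowns. Otherwise, satisfy the middle equation using two values of $f$, and make the sum of $y$ zero at a point of $m\setminus\{x\}$ outside the image.

Let $o'$ be the neighbour of $o$ on the geodesic from $o$ to $u_0m$. Let $B'$ be the stabilizer of the flag $\{o,o'\}$ in $\langle P_1,P_2\rangle$. It is conjugate to $B$, and we now use the notation $T_w$ for the corresponding operators on $V^{B'}$. For $0\leqslant i<n$, the points of $\Gamma$ at distance $i$ from this flag form a $B'$-orbit. Let $X_i$ be the mean of the vectors $v_z$ over that orbit. The point $uf(u)$ has distance $n-3$ if $u=u_0$, and $n-2$ otherwise. All other points of the lines $um$ have distance $n-1$. Hence $e_{B'}v=X_{n-1}$, and
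\[
Y:=e_{B'}e_K\iota_{\xi_0}(y)=|K|^{-1}y(f(u_0))(X_{n-3}-X_{n-2}).
\]

Let $w$ be the alternating word in $s_1,s_2$ of length $n-1$ that ends in $s_1$, and define $j\in\{1,2\}$ by $ws_2=s_jw$. We have $X_1=T_1X_0$, $X_2=T_2X_1$, and so on, while $T_iX_0=X_0$ for $i\neq1$. Therefore
\[
X_{n-1}=T_wX_0=T_jX_{n-1},\qquad X_{n-3}=T_wT_1^{-1}X_0,\qquad X_{n-2}=T_jX_{n-3}.
\]
In particular, $T_jY=-q_j^{-1}Y$, and
\[
X_{n-3}-X_{n-2}=T_w(1-T_2)T_1^{-1}X_0=qT_w(1-T_2)X_1.
\]
Suppose that $Y=0$. Then $X_1$ is fixed by $T_2$, and also by every $T_i$ with $i\geqslant3$, as these commute with $T_1$. Since $\dim V^P=1$, it follows that $X_0$ is an eigenvector of $T_1$. The eigenvalue $1$ would give $\varphi=1$, and the eigenvalue $-q^{-1}$ would give $e_{P_1}v=0$. Both are excluded, so $Y\neq0$.

Choose $z\in\Omega$ with $\langle v_z,Y\rangle\neq0$, and $c\in\bbQ$ with $\langle v_z,X_{n-1}+cY\rangle=0$. By Lemma~\ref{LemAdm}, the vector $v+\sigma^{-1}\xi_0$ is reachable for some $\sigma$ with $\sigma c\in A$. Lemma~\ref{LemWrite}, applied to $\sigma cy$, shows that $v+q_j^{-2k}c\,\iota_{\xi_0}(y)$ is reachable for large $k$. Its image under $T_j^{-2k}e_{B'}e_K$ is $X_{n-1}+cY$, which is thus reachable.
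\end{proof}

Lemma~\ref{LemFinal} contradicts the choice of $V$. So every nontrivial constituent of $\bbQ\Omega$ is annihilated, and Lemma~\ref{LemKill} gives the following.

\begin{lemma}\label{LemExc}
Let $G$ be a group in Table~$\ref{TabExc}$ with $q\geqslant3$. Then $G$ is good.
\end{lemma}

\section{Sporadic cases}\label{SecSpor}

Here we treat the twelve sporadic groups outside Table~\ref{TabOpen}. Class names and character values are taken from~\cite{Atlas}.

\begin{lemma}\label{LemSpor1}
Let $G$ be one of $\M_{11}$, $\M_{12}$, $\M_{23}$, $\M_{24}$, $\J_2$, $\mathrm{HS}$, $\mathrm{He}$, $\mathrm{Suz}$ and $\Co_1$. Then $G$ is good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemExt} to the following factorizations from~\cite[Table~6]{LPS}:
\begin{gather*}
\M_{11}=\M_{10}\PSL_2(11),\quad\M_{12}=\M_{11}\PSL_2(11),\quad\M_{23}=\M_{22}(23{:}11),\\
\M_{24}=\M_{23}\PSL_2(23),\quad\J_2=\PSU_3(3)(\mathrm{A}_5\times\D_{10}),\quad\mathrm{HS}=\M_{22}(\PSU_3(5).2),\\
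\mathrm{He}=(\PSp_4(4).2)(7^2{:}\SL_2(7)),\quad\mathrm{Suz}=\G_2(4)\PSU_5(2),\quad\Co_1=\Co_3(3.\mathrm{Suz}.2).\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{LemSpor2}
Let $G$ be $\M_{22}$, $\Co_3$ or $\McL$. Then $G$ is good.
\end{lemma}

\begin{proof}
The groups $\M_{22}$ and $\Co_3$ are $2$-transitive of degrees $22$ and $276$, with stabilizers $\PSL_3(4)$ and $\McL{:}2$, and we argue as in Lemma~\ref{LemRankOne}. Let $O$ be a shortest orbit of a Sylow $2$-subgroup, which has size $2$ or $4$, respectively. For $\M_{22}$ use a subgroup of order $11$. For $\Co_3$ use a subgroup of order $23$ and the subgroup generated by a $3C$-element. All of these are semiregular.

The group $\McL$ has rank three on $275$ points, with stabilizer $\PSU_4(3)$. The McLaughlin graph has eigenvalues $112$, $2$ and $-28$, on the constituents of degrees $1$, $252$ and $22$. So the number of points $z$ adjacent to $gz$ is $112+2\chi_{252}(g)-28\chi_{22}(g)$. This is $200$ for $g\in5A$, which has no fixed point, and $60$ for $g\in5B$, which has five. Applying the count to $g$ and $g^2$, we find a $5$-clique $\Pi$ that is an orbit of a $5A$-element, and a $5$-coclique $O$ that is an orbit of a $5B$-element. Since $5+20(-28/112)=0$, the vector $1_\Pi$ has zero projection to the constituent of degree $22$, which is therefore annihilated. The constituent of degree $252$ is annihilated by Lemma~\ref{LemMoment} with $|C_1|=11$, because $\chi_{252}$ takes the value $-1$ on elements of order $11$. Now apply Lemma~\ref{LemKill}.
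\end{proof}

\section{Proof of Theorem~\ref{Thm}}

By Lemma~\ref{LemExt}, it suffices to show that every simple group $G$ outside Table~\ref{TabOpen} is good. We use induction on $|G|$, so that~\eqref{EqInd} holds. Cyclic groups are good, and alternating groups are good by~\cite[Section~5.2]{KMNS}.

If $G$ is classical, then up to isomorphism it occurs in Lemma~\ref{LemTwo}, \ref{LemRankOne} or~\ref{LemPolar}. This includes $\G_2(2)'\cong\PSU_3(3)$ and ${}^2\G_2(3)'\cong\PSL_2(8)$. Any other group of Lie type outside Table~\ref{TabOpen} occurs in Lemma~\ref{LemRankOne}, \ref{LemG2} or~\ref{LemExc}. A sporadic group outside Table~\ref{TabOpen} occurs in Lemma~\ref{LemSpor1} or~\ref{LemSpor2}. By the classification of finite simple groups there are no other cases, and the proof is complete.\qed

\end{document}
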